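\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Explicit bounds of optimal order for the logarithmic derivative and the reciprocal of the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $|\zeta'(s)/\zeta(s)|\le 8\log\log t$ and $|1/\zeta(s)|\le 8.663\log\log t$ for $s=\sigma+it$ with $\sigma\ge1$ and $t\ge13$, and we bound both quantities explicitly for all $\sigma>7/8$. It follows that $|1/\zeta(1+it)|\le2.079\log t$ for $t\ge2$, with a constant that is optimal to three decimal places. The proofs rest on the zero-free half-plane recently obtained by OpenAI. We also combine such a half-plane with subconvexity on the critical line. This lowers the leading constants inside the strip and the second-order terms on the $1$-line.
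\end{abstract}

\section{Introduction}

Contour integration turns bounds for $\zeta'(s)/\zeta(s)$ and $1/\zeta(s)$ into estimates for $\sum_{n\le x}\Lambda(n)$ and $\sum_{n\le x}\mu(n)$, and numerical applications need the constants. Explicit bounds of order $\log t$ were given by Trudgian \cite{Tr}, and of order $\log t/\log\log t$ by Cully-Hugill and Leong \cite{CHL}. Leong \cite{Le} corrected and sharpened the former, obtaining
\begin{equation}\label{leong}
\left|\frac{\zeta'}{\zeta}(s)\right|\le24.303\log t,\qquad \left|\frac1{\zeta(s)}\right|\le30.812\log t\qquad(\sigma\ge1,\ t\ge13),
\end{equation}
and $|1/\zeta(1+it)|\le29.388\log t$ for $t\ge2$. He gave bounds $Q\log t$ and $Y\log t$ for the two quantities when $\sigma\ge1-1/(W\log t)$ and $W>W_0=5.558691$. The smallest tabulated values are $Q=52.306$ and $Y=1719$. He also showed that $1/\zeta(s)\ll(\log t)^{2/3}(\log\log t)^{1/4}$ in the Korobov--Vinogradov region; see \cite{LL} for an explicit form.

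Under the Riemann hypothesis (RH), Littlewood \cite{Li} proved that $|1/\zeta(1+it)|\le(12e^\gamma/\pi^2+o(1))\log\log t$. Explicit versions are due to Lamzouri, Li and Soundararajan \cite{LLS} and to Chirre and Molero \cite{CM}. Most recently, Dong, Yang, Zhao and Zhou \cite[Theorem~1.18]{DYZZ} showed under RH that
\begin{equation}\label{dyzz}
\left|\frac{\zeta'}{\zeta}(1+it)\right|\le2\log\log t-1-\gamma+o(1),\qquad
\left|\frac1{\zeta(1+it)}\right|\le\frac{6e^\gamma}{\pi^2}\bigl(2\log\log t-1+o(1)\bigr).
\end{equation}
For conditional bounds inside the strip, see \cite{CC,CG}.

The unconditional situation changed when OpenAI \cite{OA} proved that $\zeta(s)\ne0$ for $\sigma>7/8$. Littlewood's argument applies to any zero-free half-plane $\sigma>\theta$. It gives the order $\log\log t$, with $1/(1-\theta)$ in place of the factor $2$, and we claim no credit for that deduction. This article goes beyond it in two ways.

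First, we prove explicit bounds for all $t\ge13$ and all $\sigma>7/8$. For $\sigma\ge1$ they have Littlewood's leading constant and no lower-order terms. The main tool is an inequality, Lemma \ref{kernel}, which treats all zeros to the left of a given line at once.

Second, we use the size of $\zeta(1/2+it)$. Arguments under RH start from $-\Re(\zeta'/\zeta)(s)\le(\frac12+o(1))\log t$, which allows every zero near height $t$ to lie on the boundary of the half-plane. If $\theta>1/2$, so many zeros on the boundary would force $\zeta$ to be too large on the critical line. For $\theta=7/8$ we can therefore replace $\frac12$ by $\frac{13}{63}$. The idea is modelled on Heath-Brown's use of Burgess's bound \cite[\S3]{HB}. We pair it with a weight which makes almost optimal use of this one-sided information. On the $1$-line, the analogue of \eqref{dyzz} for $\theta=7/8$ would contain $8(\log\log t-1.886\ldots)$, whereas we obtain $8(\log\log t-2.771\ldots)$. For fixed $\sigma<1$, the leading constant is multiplied by $(26/63)^{8(1-\sigma)}$.

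The order $\log\log t$ cannot be improved, since
\begin{equation}\label{omega}
\limsup_{t\to\infty}\frac{1}{|\zeta(1+it)|\log\log t}\ge\frac{6e^\gamma}{\pi^2}
\end{equation}
by \cite[Theorem~8.9(B)]{Ti}. The same is then true of $\zeta'/\zeta$ in $\sigma\ge1$, because $|1/\zeta(1+it)|\le\zeta(1+\eta)\exp(\eta\sup_{\sigma\ge1}|\zeta'/\zeta|)$ for every $\eta>0$. Equality is conjectured in \eqref{omega}. We do not prove this, and we do not reduce the factor $1/(1-\theta)$. An obstruction is given in \S\ref{conclusion}.

\section{Main results}

\subsection{Properties of the Riemann zeta function}

We write $s=\sigma+it$, $\ell=\log t$ and $D(s)=-\zeta'(s)/\zeta(s)$. Non-trivial zeros are denoted by $\rho=\beta+i\tau$ and counted with multiplicity, and $\gamma$ is Euler's constant. Let $Z(\theta)$ be the statement that $\beta\le\theta$ for every zero. We use three results.
\begin{itemize}
\item $Z(7/8)$ holds \cite[Theorem~1.1]{OA}. Liu \cite{Liu} has refined this to $Z(B)$, where $B=0.874957019\ldots$. Both works are at present preprints.
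\item Every zero with $|\tau|\le3\cdot10^{12}$ has $\beta=1/2$ \cite{PT}.
\item For every $\epsilon>0$, we have $\zeta(1/2+it)\ll_\epsilon t^{13/84+\epsilon}$ \cite{Bo}.
\end{itemize}
The corollaries below follow from the theorems of \S\ref{secD} and \S\ref{secR}, which are stated for a general $\theta$.

\subsection{Bounds on $|\zeta'(s)/\zeta(s)|$}

\begin{corollary}\label{c1}
For $t\ge13$, we have
\[
\left|\frac{\zeta'}{\zeta}(s)\right|\le8\log\log t\quad(\sigma\ge1),\qquad
\left|\frac{\zeta'}{\zeta}(s)\right|\le12\log\log t\quad\Bigl(\sigma\ge1-\frac1{15\log\log t}\Bigr).
\]
\end{corollary}

\begin{corollary}\label{c2}
For $t\ge13$ and $7/8<\sigma<1$, we have
\[
\left|\frac{\zeta'}{\zeta}(s)\right|\le\frac{(\log t)^{8\sigma-7}+1}{(\log t)^{8\sigma-7}-1}\cdot\frac{(\log t)^{8-8\sigma}-1}{1-\sigma}.
\]
\end{corollary}

\begin{corollary}\label{c3}
Let $\theta=7/8$ or $\theta=B$. For all sufficiently large $t$,
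\[
\left|\frac{\zeta'}{\zeta}(1+it)\right|\le\frac{\log\log t-2.77}{1-\theta}-\gamma.
\]
\end{corollary}

\subsection{Bounds on $|1/\zeta(s)|$}

\begin{corollary}\label{c4}
For $t\ge13$, we have
\[
\left|\frac1{\zeta(s)}\right|\le\frac{48e^\gamma}{\pi^2}\log\log t\quad(\sigma\ge1),\qquad
\left|\frac1{\zeta(s)}\right|\le20\log\log t\quad\Bigl(\sigma\ge1-\frac1{15\log\log t}\Bigr),
\]
where $48e^\gamma/\pi^2<8.663$. Moreover, $|1/\zeta(1+it)|\le2.079\log t$ for all $t\ge2$, and this fails with $2.078$.
\end{corollary}

\begin{corollary}\label{c5}
For $t\ge13$ and $7/8<\sigma<1$, we have
\[
\left|\frac1{\zeta(s)}\right|\le\frac{6\exp\bigl(\operatorname{li}((\log t)^{8-8\sigma})\bigr)}{\pi^2(1-\sigma)}\Bigl(1-(\log t)^{7-8\sigma}\Bigr)^{-2\log t/\log\log t}.
\]
\end{corollary}

\begin{corollary}\label{c6}
Let $\theta=7/8$ or $\theta=B$. For all sufficiently large $t$,
\[
\left|\frac1{\zeta(1+it)}\right|\le\frac{6e^\gamma}{\pi^2}\cdot\frac{\log\log t-2.77}{1-\theta}.
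\]
\end{corollary}

Since $\log\ell\le\ell/e$ and $15/e<W_0$, the wider region in Corollaries \ref{c1} and \ref{c4} contains $\sigma\ge1-1/(W\log t)$ for every $W>W_0$. In particular, $Q=4.42$ and $Y=7.36$ are admissible for all such $W$.

\section{Some preliminaries}

\begin{lemma}\label{mertens}
For $y>1$, we have $\log y-1\le\sum_{n\le y}\Lambda(n)/n\le\log y$, and
\[
\prod_{p\le y}\Bigl(1+\frac1p\Bigr)\le\frac{6e^\gamma}{\pi^2}(\log y)\exp\Bigl(\frac1{\log^2y}+\frac1{y-1}\Bigr).
\]
\end{lemma}
\begin{proof}
With $N=\lfloor y\rfloor$, we have $N\sum_{n\le N}\Lambda(n)/n\ge\log N!\ge N\log((N+1)/e)$, which gives the lower bound. For $y\ge32$, \cite[(3.23)]{RS} bounds the sum by $\log y-\gamma+1/\log y<\log y$. The prime powers below $32$ are checked directly. For the product, combine $\prod_{p\le y}(1-1/p)^{-1}<e^\gamma(\log y)(1+\log^{-2}y)$, which is \cite[(3.30)]{RS}, with $\prod_{n>y}(1-n^{-2})^{-1}\le y/(y-1)$.
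\end{proof}

\begin{lemma}\label{hadamard}
If $1/2\le\sigma\le2$, $t\ge13$ and $\zeta(s)\ne0$, then
\[
\sum_\rho\Re\frac1{s-\rho}\le\frac12\Bigl(\ell-\frac32\Bigr)-\Re D(s).
\]
\end{lemma}
\begin{proof}
Put $z=s/2+1$. The Hadamard product gives
\[
2\sum_\rho\Re\frac1{s-\rho}+2\Re D(s)=\Re\frac{\Gamma'}{\Gamma}(z)-\log\pi+\Re\frac2{s-1}.
\]
From $\frac{\Gamma'}{\Gamma}(z)=\log z-\frac1{2z}+\int_0^\infty(\{u\}-\frac12)(u+z)^{-2}\dd u$ we get $\Re\frac{\Gamma'}{\Gamma}(z)\le\log|z|+\pi/(4|z|)$. The right-hand side above is thus at most $\log(t/2\pi)+0.046+0.121+0.012<\ell-3/2$.
\end{proof}

Given $d>0$ and $x>1$, put $U=\log x$ and $X=x^d$, and define
\begin{equation}\label{weight}
h(u)=\frac{X^2-e^{2du}}{X^2-1}\quad(0\le u\le U),\qquad h(u)=0\quad(u>U).
\end{equation}
Then $-h'$ is a probability density on $[0,U]$, with the entire transform
\[
\Phi(z)=-\int_0^Uh'(u)e^{zu}\dd u=\frac{2d}{X^2-1}\cdot\frac{x^{z+2d}-1}{z+2d}.
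\]
For $d=1/2$, $h(\log n)$ is a multiple of the weight $1-n/x$ used in \cite{LLS}. On $\Re z=-d$, the right-hand side in the next lemma is a multiple of the extremal majorant of the Poisson kernel from \cite[Lemma~9]{CCM}, which is also used in \cite{CM}.

\begin{lemma}\label{kernel}
For $\Re z\le-d$, we have
\[
\left|\frac{\Phi(z)}z\right|\le\frac2{X-1}\Re\frac{\Phi(z)-1}z.
\]
\end{lemma}
\begin{proof}
The left side minus the right side is subharmonic. It tends to $0$ at infinity, since $|\Phi|\le1$ in this half-plane. So we may assume $z=-d+i\xi$. Put $q=d/|z|^2=\Re(-1/z)$ and $w=1-Xe^{i\xi U}$. As $z(z+2d)=-|z|^2$,
\[
\frac{\Phi(z)}z=\frac{2qw}{X^2-1},\qquad \Re\frac{\Phi(z)-1}z=\frac{q|w|^2}{X^2-1}.
\]
It remains to note that $|w|\ge X-1$.
\end{proof}

\begin{lemma}\label{powers}
Let $f:[0,\infty)\to[0,1]$ be non-increasing and vanish beyond $\log x$. For $\sigma\ge1$,
\[
-\Re\sum_n\frac{\Lambda(n)}{n^s}f(\log n)\le\sum_{p\le x}\frac{f(\log p)\log p}{p^\sigma+1}+\sum_p\sum_{k\ge2}\frac{(1-f(k\log p))\log p}{p^{k\sigma}}.
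\]
\end{lemma}
\begin{proof}
With $w=p^{-s}$ and $f_k=f(k\log p)$, write $\sum_kf_kw^k=f_1w/(1-w)-\sum_{k\ge2}(f_1-f_k)w^k$. Now use $-\Re(w/(1-w))\le|w|/(1+|w|)$.
\end{proof}

We also quote a formula of Jensen type and two computations.

\begin{lemma}[{\cite[Lemma~3.2]{HB}}]\label{jensen}
Let $f$ be holomorphic on $|z-s|\le R$, and non-zero at $s$ and on the boundary. Then, with $\rho$ running over its zeros in the disc,
\[
\Re\frac{f'}f(s)=\sum_\rho\Bigl(\frac1{|s-\rho|^2}-\frac1{R^2}\Bigr)\Re(s-\rho)+\frac1{\pi R}\int_0^{2\pi}\cos\phi\,\log|f(s+Re^{i\phi})|\dd\phi.
\]
\end{lemma}

\begin{lemma}\label{small}
\textup{(a)} For $1/2<\sigma\le3/2$ and $0\le t\le2\exp(e^2)$, we have $|1/\zeta(s)|\le4/(\sigma-1/2)$.

\textup{(b)} For $2\le t\le500$, we have $|1/\zeta(1+it)|\le2.079\log t$.
\end{lemma}

Part (a) is \cite[Lemma~4]{Si}, and (b) comes from the proof of \cite[Proposition~A.2]{CCHM}. Both are recorded in this form in \cite{Le}.

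\section{Estimates for $|\zeta'(s)/\zeta(s)|$}\label{secD}

\subsection{Assuming a full or partial zero-free half-plane}

\begin{theorem}\label{T1}
Let $1/2\le\theta<\sigma\le2$, $t\ge13$ and $x\ge6$. Assume one of the following.
\begin{itemize}
\item[\textup{(A)}] $Z(\theta)$ holds. In this case put $T=\infty$ and $\varepsilon=0$.
\item[\textup{(B)}] $Z(\sigma)$ holds, and $\beta\le\theta$ whenever $|\tau|\le T$, where $T\ge3\max(t,10^{12})$. In this case put $\varepsilon=10^{-9}$.
\end{itemize}
Define $U$, $X$ and $h$ as in \eqref{weight} with $d=\sigma-\theta$. Put $a=1-\sigma$, $a_+=\max(a,0)$, and
\[
\Sigma=\sum_{n\le x}\frac{\Lambda(n)}{n^s}h(\log n),\qquad P=(1+a_+)\int_0^Ue^{au}h(u)\dd u,\qquad r=\frac{1+x^{a_+}}t+\varepsilon.
\]
Then
\begin{align}
|D(s)-\Sigma|&\le r+\frac{\ell-\frac32+2P+2r}{X-1},\label{approx}\\
|D(s)|&\le\frac{X+1}{X-1}(P+r)+\frac{\ell-\frac32}{X-1}.\label{master}
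\end{align}
\end{theorem}

\begin{proof}
By Lemma \ref{mertens}, $\Delta(u)=u-\sum_{n\le e^u}\Lambda(n)/n$ lies in $[0,1]$. Partial summation and $h'\le0$ give
\[
|\Sigma|\le\int_0^Ue^{au}h(u)\dd u+\int_0^U\Delta(u)e^{au}\bigl(ah(u)+h'(u)\bigr)\dd u\le P.
\]
Hence \eqref{master} follows from \eqref{approx}.

We have $\Sigma=\frac1{2\pi i}\int_{(2)}D(s+z)\Phi(z)\dd z/z$, and $\Phi(z)/z\ll|z|^{-2}$ for large $z$ with $\Re z\le2$. Moving the contour to the left as in the usual explicit formula, we find $D(s)=\Sigma+E+E'$, where
\[
E=\sum_{|\tau|\le T}\frac{\Phi(\rho-s)}{\rho-s},\qquad
E'=\frac{\Phi(1-s)}{s-1}-\sum_{k\ge1}\frac{\Phi(-2k-s)}{2k+s}+\sum_{|\tau|>T}\frac{\Phi(\rho-s)}{\rho-s}.
\]
The first term of $E'$ has modulus at most $x^{a_+}/t$. For $z=-2k-s$ we have $\Re(z+2d)\le1-2k$. Since $X^2-1\ge2dU$, the second term is at most
\[
\frac{4d}{X^2-1}\sum_{k\ge1}\frac1{(2k-1)^2+t^2}\le\frac2U\cdot\frac\pi{4t}<\frac1t.
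\]
The third term occurs only in case (B). There $\beta\le\sigma$, so
\[
|\Phi(\rho-s)|\le\frac{2d\coth(dU)}{|\tau-t|}\le\frac{2d+2/U}{|\tau-t|}\le\frac{4.2}{|\tau-t|}.
\]
Also $|\tau-t|\ge\frac23|\tau|$, and $\sum_{\tau>T}\tau^{-2}<(\log T)/T$ by \cite[Lemma~2]{Leh}. This term is therefore at most $19(\log T)/T<10^{-9}$. Thus $|E'|\le r$.

Now apply Lemma \ref{kernel} to each term of $E$. The zeros with $|\tau|>T$ satisfy $\Re(1/(s-\rho))\ge0$, so Lemma \ref{hadamard} gives
\[
|E|\le\frac2{X-1}\Bigl(\Re E+\sum_\rho\Re\frac1{s-\rho}\Bigr)\le\frac{\ell-\frac32+2\Re(E-D(s))}{X-1}.
\]
Since $|E-D(s)|=|\Sigma+E'|\le P+r$, we obtain \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Use case (A) with $\theta=7/8$ and $x=\ell^8$. Then $X=\ell^{8\sigma-7}$, $x^a=\ell/X$, and $0<a,d<1/8$. Put $I=\int_0^Ue^{au}h(u)\dd u$ and $J=\int_0^Ue^{au}\dd u=(x^a-1)/a$. By \eqref{master}, it suffices to show that
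\[
aI+r+\frac\ell{X+1}\le J-I.
\]
The left side is at most $(x^a-1)+(x^a+1)/13+x^a<2.08x^a$. The function $1-h(u)=(e^{2du}-1)/(e^{2dU}-1)$ decreases with $d$, so
\[
J-I\ge x^a\int_0^Ue^{(u-U)/8}\,\frac{e^{u/4}-1}{e^{U/4}-1}\dd u=\frac83\Bigl(1-\frac2{\ell(\ell+1)}\Bigr)x^a>2.08x^a,
\]
because $\ell\ge\log13$.
\end{proof}

\subsection{Combining the cases $t\le10^{12}$ and $t\ge10^{12}$}

\begin{proof}[Proof of Corollary \ref{c1}]
For $\sigma\ge2$ we have $|D(s)|\le D(2)<1$, so assume $\sigma\le2$.

Let $13\le t\le10^{12}$ and $\sigma\ge1-1/(15\log\ell)$. Then $a\le0.071$, and case (B) applies with $\theta=1/2$ and $T=3\cdot10^{12}$. Take $x=\ell^2$. Then $x^{a_+}\le e^{2/15}$ and $X\ge7\ell/8\ge2.244$, whence
\[
\frac{X+1}{X-1}\le2.61,\qquad P\le1.071\cdot\frac{e^{2/15}-1}{2/15}\,U\le2.292\log\ell,\qquad r\le0.165,\qquad\frac{\ell-\frac32}{X-1}\le\frac87.
\]
By \eqref{master}, $|D(s)|\le5.99\log\ell+1.58\le7.7\log\ell$. This proves both assertions in this range.

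Now let $t\ge10^{12}$, so that $\ell\ge27.63$. For $\sigma\ge1$, use case (A) with $\theta=7/8$ and $x=y^8$, where $y=\ell/4\ge6.9$. Here $X\ge y$, $P\le8\log y$ and $(y+1)r<3/2$, so
\[
|D(s)|\le8\log y+\frac{16\log y+4y}{y-1}.
\]
The fraction is decreasing, and at $y=6.9$ it is less than $10<8\log4$. Hence $|D(s)|\le8\log\ell$. Finally, if $1-1/(15\log\ell)\le\sigma<1$, then $\ell^{8\sigma-7}\ge e^{-8/15}\ell\ge16.2$, and Corollary \ref{c2} gives
\[
|D(s)|\le\frac{17.2}{15.2}\cdot15(e^{8/15}-1)\log\ell<12\log\ell.\qedhere
\]
\end{proof}

\subsection{An asymptotic improvement}\label{asymD}

Fix $1/2<\theta\le7/8$ such that $Z(\theta)$ holds. Fix $\kappa>0$ such that $\zeta(1/2+it)\ll_\epsilon t^{\kappa+\epsilon}$ for all $\epsilon>0$. In this subsection $t\to\infty$, and
\begin{equation}\label{params}
\delta=1-\theta,\qquad d=\sigma-\theta,\qquad m=\frac\kappa{\theta-1/2},\qquad x=(2m\delta\ell)^{1/\delta},\qquad U=\log x.
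\end{equation}

\begin{theorem}\label{T2}
We have
\begin{equation}\label{T2a}
|D(1+it)|\le\frac1\delta\Bigl(\log\log t+\log(2m\delta)-\frac12\Bigr)-\gamma+o(1).
\end{equation}
For fixed $\sigma_1<1$, we have, uniformly for $\theta<\sigma\le\sigma_1$,
\begin{equation}\label{T2b}
|D(s)|\le(1+o(1))\,\frac{\sigma+1-2\theta}{1-\sigma}\cdot\frac{m\log t}{x^{\sigma-\theta}-1}.
\end{equation}
\end{theorem}

We begin with two consequences of \eqref{master}. For $\theta<\sigma\le2$ and any fixed $d_0>0$,
\begin{equation}\label{apriori}
D(s)\ll\ell/d,\qquad\text{and}\qquad D(s)\ll x^{\max(1-\sigma,0)}U=o(\ell)\quad\text{if }d\ge d_0.
\end{equation}
The next lemma takes the place of Lemma \ref{hadamard}.

\begin{lemma}\label{realpart}
Uniformly for $\theta<\sigma\le1$, we have $2\Re D(s)\le(m+o(1))\ell$.
\end{lemma}
\begin{proof}
Integrating \eqref{apriori} shows that $\log|\zeta(s)|\ll\ell\log(2/d)$ for $\theta<\sigma\le2$, and that $\log|\zeta(s)|=o(\ell)$ if $d\ge d_0$. As $d_0$ is arbitrary, the Phragm\'en--Lindel\"of principle gives
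\begin{equation}\label{growth}
\log|\zeta(s)|\le\bigl(m\max(\theta-\sigma,0)+o(1)\bigr)\ell
\end{equation}
uniformly for $\sigma\ge1/2$.

Apply Lemma \ref{jensen} to $\zeta$, choosing $R$ between $\frac12(\theta-\frac12)$ and $\theta-\frac12$ so that the circle avoids the zeros. By $Z(\theta)$, the sum over zeros is non-negative. On the right half of the circle the real part exceeds $\theta+R\cos\phi$. By the two bounds for $\log|\zeta|$ at the start of the proof, this half contributes $o(\ell)$. By \eqref{growth}, the left half contributes at least
\[
-\frac\ell{\pi R}\int_{\pi/2}^{3\pi/2}\bigl(mR\cos^2\phi+o(1)\bigr)\dd\phi=-\Bigl(\frac m2+o(1)\Bigr)\ell.\qedhere
\]
\end{proof}

We may therefore choose $M=(m+o(1))\ell$ such that
\begin{equation}\label{M}
2\Re D(w)\le M\qquad(\theta<\Re w\le1,\ |\Im w-t|\le t/2).
\end{equation}
We now change the weight. Let $Y_\sigma$ be a sum of three independent exponential random variables with rates $2d$, $d+\delta$ and $d+\delta$. Let $g_\sigma$ be its distribution function, which has Laplace transform
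\[
K(z)=\frac{\mathbb E\,e^{-zY_\sigma}}z=\frac{2d(d+\delta)^2}{z(z+2d)(z+d+\delta)^2}.
\]
Put $\Sigma^*(s)=\sum_{n\le x}\Lambda(n)n^{-s}g_\sigma(\log(x/n))$.

\begin{lemma}\label{key}
For fixed $d_0>0$, we have, uniformly for $\theta+d_0\le\sigma\le2$,
\[
|D(s)-\Sigma^*(s)|\le(1+o(1))\,\frac{d+\delta}{2\delta^2}\,x^{1-\sigma}.
\]
\end{lemma}
\begin{proof}
We have $\Sigma^*(s)=\frac1{2\pi i}\int_{(2)}D(s+z)K(z)x^z\dd z$. All contours will be cut off at $|\Im z|=t/2$. Since $K(z)\ll|z|^{-4}$ and $x=\ell^{O(1)}$, the tails and horizontal segments contribute $O(1/t)$, by \eqref{apriori}.

Let $\eta=1/\ell$, and move to the line $z=-d+\eta+i\xi$. Only the pole at $z=0$ is crossed. Writing $G(\xi)=D(\theta+\eta+it+i\xi)$, we get
\[
D(s)-\Sigma^*(s)=-\frac1{2\pi}\int_{-t/2}^{t/2}G(\xi)K(z)x^z\dd\xi+O(1/t).
\]
On this line $\overline{G(\xi)}=D(\theta+2\eta-d-z-it)$, which continues holomorphically as $z$ moves to the left. Shifting left by $b=\frac12\min(d_0,\delta)$ meets no pole of $K$, so \eqref{apriori} gives
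\[
\int_{-t/2}^{t/2}\bigl(M-\overline{G(\xi)}\bigr)K(z)x^z\dd\xi\ll\ell x^{-d-b}.
\]
Combining the last two displays, we find
\[
D(s)-\Sigma^*(s)=\frac1{2\pi}\int_{-t/2}^{t/2}\bigl(M-2\Re G(\xi)\bigr)K(z)x^z\dd\xi+o(\ell x^{-d}).
\]
The bracket is non-negative by \eqref{M}. Moreover, uniformly in $\xi$,
\[
|K(z)x^z|=(1+o(1))x^{-d}k(\xi),\qquad k(\xi)=\frac{2d(d+\delta)^2}{(d^2+\xi^2)(\delta^2+\xi^2)},
\]
and $\frac1{2\pi}\int_{\mathbb R}k=(d+\delta)/\delta$. Moving $\xi$ to $\xi-ib$ and using \eqref{apriori} shows that $\int_{-t/2}^{t/2}G(\xi)k(\xi)\dd\xi=o(\ell)$. Hence
\[
|D(s)-\Sigma^*(s)|\le(1+o(1))\,m\ell x^{-d}\,\frac{d+\delta}\delta.
\]
The lemma follows, since $m\ell=x^\delta/(2\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Note that $|\Sigma^*(s)|\le\mathbb E\sum_{n\le x\exp(-Y_\sigma)}\Lambda(n)n^{-\sigma}$. For $\sigma=1$ we have $\mathbb EY_1=3/(2\delta)$. Since $\sum_{n\le y}\Lambda(n)/n=\log y-\gamma+o(1)$, dominated convergence gives $|\Sigma^*|\le U-3/(2\delta)-\gamma+o(1)$. Lemma \ref{key} adds $1/\delta+o(1)$, and \eqref{T2a} follows.

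Next let $\theta+d_0\le\sigma\le\sigma_1$ and $a=1-\sigma=\delta-d$. By the prime number theorem,
\[
|\Sigma^*(s)|\le(1+o(1))\frac{x^a}a\,\mathbb E\,e^{-aY_\sigma}=(1+o(1))\frac{x^a}a\cdot\frac{d(d+\delta)}{2\delta^2}.
\]
Together with Lemma \ref{key}, this yields
\begin{equation}\label{interior}
|D(s)|\le(1+o(1))\frac{\delta+d}{2\delta(\delta-d)}\,x^a=(1+o(1))\frac{\delta+d}{\delta-d}\,m\ell x^{-d},
\end{equation}
which implies \eqref{T2b} in this range.

It remains to treat $d\le d_0$, where we may assume $d_0\le\delta/2$. Let $S=D/(M-D)$ on the rectangle of points $\theta+u+i(t+\xi)$ with $0<u\le\delta/2$ and $|\xi|\le t/2$. By \eqref{M}, $|S|\le1$ there. By \eqref{interior}, $|S|\le(x/C)^{-\delta/2}$ on the right side, where $C\ge1$ does not depend on $d_0$. The harmonic function
\[
\omega=u+\frac4{3t^2}(u^3-3u\xi^2-u)
\]
is at most $\delta/2$ on the right side, and at most $0$ on the other three. The maximum principle gives $\log|S|\le-\omega\log(x/C)$. At $s$ we have $\omega\ge d(1-2/t^2)$, so $|S(s)|\le(x/2C)^{-d}$ for large $t$. As $D=MS/(1+S)$,
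\[
|D(s)|\le\frac M{(x/2C)^d-1}\le(2C)^{d_0}\,\frac{\log x}{\log(x/2C)}\cdot\frac M{x^d-1}.
\]
Since $d_0$ can be taken arbitrarily small, \eqref{T2b} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3}]
Take $\kappa=13/84$. For $\theta=7/8$ we have $m=26/63$ and $2m\delta=13/126$, while for $\theta=B$ we have $2m\delta=0.10322\ldots$. In both cases $\log(2m\delta)-1/2<-2.7708$.
\end{proof}

\section{Estimates for $|1/\zeta(s)|$}\label{secR}

We pass to the reciprocal by means of
\begin{equation}\label{integral}
\log\left|\frac1{\zeta(\sigma_0+it)}\right|=-\int_{\sigma_0}^\infty\Re D(\sigma+it)\dd\sigma.
\end{equation}
We insert \eqref{approx} rather than \eqref{master}, because keeping the sum over prime powers is what produces the factor $6/\pi^2$.

\begin{theorem}\label{T3}
Let $1/2\le\theta\le7/8$, $t\ge13$ and $x\ge6$. Assume \textup{(A)} or \textup{(B)} of Theorem \ref{T1} with $\sigma=1$, and put $U=\log x$ and $y=x^{1-\theta}$. Then for $\sigma\ge1$,
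\[
\left|\frac1{\zeta(s)}\right|\le\frac{6e^\gamma}{\pi^2}\,Ue^{\lambda},
\]
where
\[
\lambda=\frac{\ell/U+\log4}{y-1}+\frac{1.2}{x^{1/4}}+\frac1{U^2}+\frac2{x-1}+\frac{y+1}{y-1}\Bigl(\frac2t+\varepsilon\Bigr).
\]
\end{theorem}
\begin{proof}
We bound $-\Re D$ by a non-negative function and integrate this over $[1,\infty)$. By \eqref{integral}, the result then applies to every $\sigma_0\ge1$.

For $\sigma\ge2$ we use $-\Re D(s)\le\sum_p(\log p)/(p^\sigma+1)$. The primes $p>x$ contribute at most $\sum_{p>x}p^{-2}\le1/(x-1)$ to the integral. For $1\le\sigma\le2$ we use \eqref{approx}, and Lemma \ref{powers} with $f=h$. Over both ranges, the terms $(\log p)/(p^\sigma+1)$ with $p\le x$ integrate to $\log\prod_{p\le x}(1+1/p)$, which is bounded in Lemma \ref{mertens}.

As $d\ge1/8$, we have $1-h(u)\le e^{(u-U)/4}$. So the double sum in Lemma \ref{powers} contributes at most
\[
x^{-1/4}\sum_p\sum_{k\ge2}\frac1{kp^{3k/4}}\le\frac{x^{-1/4}\log\zeta(3/2)}{2(1-2^{-3/4})}<1.2x^{-1/4}.
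\]
Finally, with $v=\sigma-1$, we have $1/(X-1)\le e^{-vU}/(y-1)$, $P\le(1-e^{-vU})/v$ and $r=2/t+\varepsilon$. The right side of \eqref{approx} thus contributes at most
\[
\frac{y+1}{y-1}\,r+\frac1{y-1}\int_0^\infty e^{-vU}\Bigl(\ell+2\,\frac{1-e^{-vU}}v\Bigr)\dd v=\frac{y+1}{y-1}\,r+\frac{\ell/U+\log4}{y-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c4}]
Let $\sigma\ge1$. If $13\le t\le2\exp(e^2)$, then $|1/\zeta(s)|\le8$. This follows from Lemma \ref{small}(a) when $\sigma\le3/2$, and from $|1/\zeta(s)|\le\zeta(\sigma)$ otherwise. It suffices, since $(48e^\gamma/\pi^2)\log\log13>8.1$.

If $2\exp(e^2)\le t\le10^{12}$, use Theorem \ref{T3} in case (B), with $\theta=1/2$ and $x=\ell^2$. Here $y=\ell\ge8$, so $\lambda\le0.474+0.425+0.058+0.032+0.001<1$. Hence $|1/\zeta(s)|\le5.9\log\ell$.

If $t\ge10^{12}$, use case (A), with $\theta=7/8$ and $y=\ell/3\ge9.2$. Then
\[
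\lambda\log y\le\frac{3y}{8(y-1)}+\frac{\log4\,\log y}{y-1}+\frac{1.2\log y}{y^2}+\frac1{64\log y}+10^{-6}\le0.835,
\]
as each term is largest at $y=9.2$. Hence $\lambda\le0.377$ and $e^\lambda\le1+1.215\lambda$. It follows that $Ue^\lambda\le8(\log y+1.02)<8\log\ell$, which proves the first assertion.

For the second, integrate Corollary \ref{c1} from $\sigma$ to $1$. This costs a factor of at most $e^{12/15}$, and $8.663e^{4/5}<20$.

For the third, use Lemma \ref{small}(b) when $t\le500$. For $t\ge500$, each of the bounds $8$, $5.9\log\ell$ and $8.663\log\ell$ is less than $2\ell$ in its range. The constant cannot be lowered to $2.078$, because $|\zeta(1+2i)|=0.69397\ldots$ gives the ratio $2.0788\ldots$ at $t=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c5}]
Let $J(\sigma)=(\ell^{8-8\sigma}-1)/(1-\sigma)$, so that $J(\sigma)\le8\ell$. Corollary \ref{c2} gives $|D(s)|\le J(\sigma)+16\ell/(\ell^{8\sigma-7}-1)$. With $w=8(1-\sigma)\log\ell$, the integral of this from $\sigma$ to $1$ is at most
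\[
\int_0^w\frac{e^v-1}v\dd v-\frac{2\ell}{\log\ell}\log(1-\ell^{7-8\sigma}).
\]
The first term equals $\operatorname{li}(e^w)-\log w-\gamma$. Now exponentiate, and multiply by the bound $(48e^\gamma/\pi^2)\log\ell$ for $|1/\zeta(1+it)|$.
\end{proof}

\subsection{An asymptotic improvement}

We return to the hypotheses and notation of \S\ref{asymD}, in particular \eqref{params}.

\begin{theorem}\label{T4}
We have
\[
\left|\frac1{\zeta(1+it)}\right|\le\frac{6e^\gamma}{\pi^2\delta}\Bigl(\log\log t+\log(2m\delta)-\frac12+o(1)\Bigr).
\]
For fixed $\sigma_1<1$, we have, uniformly for $\theta<\sigma\le\sigma_1$,
\[
\log\left|\frac1{\zeta(s)}\right|\le(1+o(1))\,\frac{\sigma+1-2\theta}{1-\sigma}\cdot\frac{m\delta\log t}{\log\log t}\,\log\frac1{1-x^{\theta-\sigma}}.
\]
\end{theorem}
\begin{proof}
For $\sigma\ge1$, the three rates defining $Y_\sigma$ are at least $1/4$. Hence $\mathbb E\,e^{Y_\sigma/8}\le8$, and $1-g_\sigma(v)\le8e^{-v/8}$. We follow the proof of Theorem \ref{T3}, using Lemma \ref{key} in place of \eqref{approx}, and Lemma \ref{powers} with $f(u)=g_\sigma(U-u)$. The double sum is now $O(x^{-1/8})$, and the bound of Lemma \ref{key} integrates over $[1,2]$ to $(1+o(1))/(\delta U)$. Keeping the weight on the primes, we obtain
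\[
\log\left|\frac1{\zeta(1+it)}\right|\le\log\frac{6e^\gamma U}{\pi^2}-V+\frac{1+o(1)}{\delta U},\qquad
V=\int_1^2\sum_{p\le x}\frac{\log p}{p^\sigma+1}\Bigl(1-g_\sigma\Bigl(\log\frac xp\Bigr)\Bigr)\dd\sigma.
\]
Fix $A>0$, and restrict $V$ to $\sigma\le1+A/U$ and $p\ge xe^{-A}$. In this range $g_\sigma=g_1+o(1)$ and $1/(p^\sigma+1)=(1+o(1))x^{1-\sigma}/p$. The prime number theorem gives
\[
UV\ge(1-e^{-A})\int_0^A(1-g_1(v))\dd v+o(1).
\]
Letting $A\to\infty$, we get $UV\ge\mathbb EY_1+o(1)=3/(2\delta)+o(1)$. Thus $|1/\zeta(1+it)|\le(6e^\gamma/\pi^2)(U-1/(2\delta)+o(1))$, which is the first assertion.

For the second, fix a small $c>0$ with $\sigma_1+2c<1$. By \eqref{T2b}, the part of \eqref{integral} over $[\sigma,\sigma+c]$ is at most
\[
(1+O(c)+o(1))\frac{\delta+d}{\delta-d}\int_d^\infty\frac{m\ell\dd v}{x^v-1}=(1+O(c)+o(1))\frac{\delta+d}{\delta-d}\cdot\frac{m\ell}U\log\frac1{1-x^{-d}}.
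\]
This expression is $\gg x^{1-\sigma}/U$, while the rest of the integral is $O(x^{1-\sigma-c}U)$ by \eqref{apriori}. Since $U\sim(\log\ell)/\delta$ and $c$ is arbitrary, the proof is complete.
\end{proof}

Corollary \ref{c6} follows on using the values in the proof of Corollary \ref{c3}.

\section{Concluding remarks}\label{conclusion}

Theorem \ref{T1} improves the first bound of \eqref{leong} on the $1$-line even without \cite{OA}. Let $t\ge10^{12}$. The classical region $\beta<1-1/(W_0\log|\tau|)$ of \cite{MTY} allows case (B) with $\sigma=1$, $T=3t$ and $\theta=1-1/(W_0\log3t)$. Choosing $X=2$ gives $P=(\frac43\log2-\frac12)W_0\log3t$, and so $|D(1+it)|\le3P+\ell\le8.4\log t$. The same bound holds for $13\le t\le10^{12}$, where our argument for $\sigma=1$ needs only \cite{PT}.

Any smaller value of $\theta$ or $\kappa$ can be inserted directly into Theorems \ref{T2} and \ref{T4}. There is far less to gain from a better weight. The proof of \eqref{T2a} rests on the size of the coefficients of $D$ and on the inequality \eqref{M}. Suppose that the measure with mass $\Lambda(n)/n$ at $u=\log n$ is replaced by $\mathrm du$, which removes the term $-\gamma$. The bound \eqref{T2a} then reads $(\log(2\delta M)-\frac12)/\delta+o(1)$, and in this model it is almost attained.

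\begin{proposition}
For all large $M$, there is a measurable $f:[0,\infty)\to[-1,1]$ such that $F(s)=\int_0^\infty f(u)e^{(1-s)u}\dd u$ continues holomorphically to $\sigma>\theta$, satisfies $2\Re F\le M$ there, and has $F(1)\ge(\log(2\delta M)-0.504)/\delta$.
\end{proposition}
\begin{proof}
Let $N=\delta M-1$, $c_1=1.71$ and $c_2=2c_1-1$, and define $u_j$ by $e^{\delta u_j}=c_jN$. Let $f_0$ equal $1$ on $[0,u_1]$, $-1$ on $(u_1,u_2]$, and $0$ elsewhere. Its transform is the entire function
\[
F_0(s)=\frac{2e^{(1-s)u_1}-e^{(1-s)u_2}-1}{1-s}.
\]
For real $\xi$,
\[
|2c_1^{1+i\xi}-c_2^{1+i\xi}|^2\le1+2c_1c_2\log^2(c_2/c_1)\,\xi^2\le1+\xi^2.
\]
So $|F_0|\le(N+1)/\delta=M$ on $\sigma=\theta$, and $|F_0|<M$ to the right of this line. Put $F=(1-u_2/M)F_0/(1+F_0/M)$. Then $2\Re F\le M$, and $F$ is the transform of
\[
f=(1-u_2/M)\sum_{k\ge1}(-M)^{1-k}f_0^{*k}.
\]
The convolution powers satisfy $|f_0^{*k}|\le u_2^{k-1}$, so $|f|\le1$. Finally,
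\[
\delta F(1)=\delta(2u_1-u_2)+o(1)=\log(2\delta M)+\log\frac{c_1^2}{2c_2}+o(1),
\]
and $\log(c_1^2/2c_2)=-0.5039\ldots$.
\end{proof}

In this model, then, the two properties alone cannot reduce the factor $1/(1-\theta)$, and cannot improve the constant $-\frac12$ by more than $0.004$. This suggests that any approach to equality in \eqref{omega} needs new information, such as a bound $O((\log t)^{1-c})$ for the number of zeros in a small fixed disc about $\theta+it$.

\begin{thebibliography}{99}
\bibitem{Bo} J. Bourgain, \emph{Decoupling, exponential sums and the Riemann zeta function}, J. Amer. Math. Soc. \textbf{30} (2017), 205--224.
\bibitem{CC} E. Carneiro and V. Chandee, \emph{Bounding $\zeta(s)$ in the critical strip}, arXiv:1008.4970.
\bibitem{CCHM} E. Carneiro, A. Chirre, H. A. Helfgott and J. Mej\'ia-Cordero, \emph{Optimality for the two-parameter quadratic sieve}, Acta Arith. \textbf{203} (2022).
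\bibitem{CCM} E. Carneiro, A. Chirre and M. B. Milinovich, \emph{Bandlimited approximations and estimates for the Riemann zeta-function}, Publ. Mat. \textbf{63} (2019), 601--661.
\bibitem{CG} A. Chirre and F. Gon\c{c}alves, \emph{Bounding the log-derivative of the zeta-function}, arXiv:2103.06237.
\bibitem{CM} A. Chirre and B. Molero, \emph{Explicit conditional bounds for $\zeta(s)$ at the edge of the critical strip}, arXiv:2602.06199.
\bibitem{CHL} M. Cully-Hugill and N. Leong, \emph{Explicit estimates for the Riemann zeta function close to the $1$-line}, J. Math. Anal. Appl. \textbf{540} (2024).
\bibitem{DYZZ} Z. Dong, Q. Yang, S. Zhao and G.-L. Zhou, \emph{Small values of zeta and $L$-functions for $1/2<\sigma\le1$}, arXiv:2612.28127.
\bibitem{HB} D. R. Heath-Brown, \emph{Zero-free regions for Dirichlet $L$-functions, and the least prime in an arithmetic progression}, Proc. London Math. Soc. (3) \textbf{64} (1992), 265--338.
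\bibitem{LLS} Y. Lamzouri, X. Li and K. Soundararajan, \emph{Conditional bounds for the least quadratic non-residue and related problems}, Math. Comp. \textbf{84} (2015), 2391--2412.
\bibitem{LL} E. S. Lee and N. Leong, \emph{New explicit bounds for Mertens function and the reciprocal of the Riemann zeta-function}, arXiv:2208.06141.
\bibitem{Leh} R. S. Lehman, \emph{On the difference $\pi(x)-\operatorname{li}(x)$}, Acta Arith. \textbf{11} (1966), 397--410.
\bibitem{Le} N. Leong, \emph{Explicit estimates for the logarithmic derivative and the reciprocal of the Riemann zeta function}, arXiv:2405.04869.
\bibitem{Li} J. E. Littlewood, \emph{On the function $1/\zeta(1+ti)$}, Proc. London Math. Soc. (2) \textbf{27} (1928), 349--357.
\bibitem{Liu} B. Liu, \emph{Improved zero-free half-planes for the quasi-Riemann hypothesis}, arXiv:2610.12234.
\bibitem{MTY} M. J. Mossinghoff, T. S. Trudgian and A. Yang, \emph{Explicit zero-free regions for the Riemann zeta-function}, arXiv:2212.06867.
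\bibitem{OA} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint, 30 September 2026, github.com/openai/math.
\bibitem{PT} D. Platt and T. Trudgian, \emph{The Riemann hypothesis is true up to $3\cdot10^{12}$}, Bull. Lond. Math. Soc. \textbf{53} (2021), 792--797.
\bibitem{RS} J. B. Rosser and L. Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.
\bibitem{Si} A. Simoni\v{c}, \emph{Explicit estimates for $\zeta(s)$ in the critical strip under the Riemann hypothesis}, Q. J. Math. \textbf{73} (2022), 1055--1087.
\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford University Press, 1986.
\bibitem{Tr} T. Trudgian, \emph{Explicit bounds on the logarithmic derivative and the reciprocal of the Riemann zeta-function}, Funct. Approx. Comment. Math. \textbf{52} (2015), 253--261.
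\end{thebibliography}

\end{document}
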